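\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pw}{\mathcal{P}}
\renewcommand{\k}{\kappa}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\ssh}{\ensuremath{\mathsf{SSH}}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\bspec}{\mathfrak{sp}(\mathrm{Borel})}
\newcommand{\cspec}{\mathfrak{sp}(\mathrm{closed})}
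\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}

\title[Omitting successors of singulars]{Omitting the successor of a singular cardinal from the Borel partition spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose no inner model has a measurable cardinal $\alpha$ of Mitchell order $\alpha^{++}$. We show that if $\kappa$ is singular of countable cofinality and $\mathbb R$ can be partitioned into $\kappa$ Borel sets, then it can be partitioned into $\kappa^+$ Borel sets. The hypothesis is optimal: from such a measurable cardinal we obtain a model where the uncountable sizes of Borel partitions of $\mathbb R$ are exactly $\aleph_1$, $\aleph_\omega$ and $\aleph_{\omega+2}$. Along the way we find the exact consistency strength of the failure of Shelah's Strong Hypothesis.
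\end{abstract}

\maketitle

\section{Introduction}

The \emph{Borel partition spectrum} $\bspec$ is the set of uncountable cardinals $\k$ such that $\R$ can be partitioned into exactly $\k$ nonempty Borel sets. It does not change if $\R$ is replaced by another uncountable Polish space. Three known results form the background to this paper.

\begin{enumerate}
\item $\bspec$ contains $\aleph_1$ and $\cont$, and is closed under singular limits.

\noindent The statement about $\aleph_1$ is due to Hausdorff \cite{Hausdorff}, and the closure property to Brian \cite{B2}.

\smallskip

\item Assume \gch. Let $C$ be a countable set of uncountable cardinals that contains $\aleph_1$, is closed under singular limits, has a maximum of uncountable cofinality, and contains the successor of each of its singular members. Then $\bspec=C$ in some ccc extension.

\noindent This is proved in \cite{B2}, building on \cite{Miller,Blass,BM}. Fischer and Schembecker \cite{FS} later realized arbitrarily large spectra for partitions into closed sets.

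\smallskip

\item If $0^\dagger$ does not exist, then $\k^+\in\bspec$ whenever $\k\in\bspec$ and $\cf(\k)=\w$.

\noindent This is the main theorem of \cite{B3}.
\end{enumerate}

Brian asked whether the conclusion of (3) can fail at all, and in particular whether it can fail at $\aleph_\w$ \cite[Questions 3.4 and 3.5]{B3}. We show that it can, and we weaken the hypothesis of (3) as far as possible. The right hypothesis is:
\begin{itemize}
\item[$(\star)$] There is no inner model with a measurable cardinal $\alpha$ of Mitchell order $o(\alpha)=\alpha^{++}$.
\end{itemize}
This is much weaker than the nonexistence of $0^\dagger$, which already rules out inner models with two measurable cardinals.

\begin{maintheorem}\
\begin{itemize}
\item[(A)] Assume $(\star)$. If $\k\in\bspec$ and $\cf(\k)=\w$, then $\k^+\in\bspec$.
\item[(B)] If a measurable cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$ is consistent with \zfc, then so is $\bspec=\{\aleph_1,\aleph_\w,\aleph_{\w+2}\}$.
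\end{itemize}
\end{maintheorem}

So the failure of the conclusion of (3), at $\aleph_\w$ or anywhere else, is equiconsistent with a cardinal $\alpha$ such that $o(\alpha)=\alpha^{++}$.

The obstacle to improving (3) is identified in \cite[Section 2]{B3}. It is Shelah's Strong Hypothesis (\ssh), and the consistency strength of its failure is described there as unknown. Gitik \cite{G2}, extending work of Mitchell \cite{M1}, proved that $(\star)$ implies the Singular Cardinals Hypothesis. That proof uses countably closed elementary submodels of size less than $\k$, and there are none when $\k<\cont$, which is the only case relevant to $\bspec$. We remove this restriction and prove that $(\star)$ implies \ssh\ (Theorem~\ref{thm:ssh}).

The plan of that proof is Mitchell's and Gitik's; see also \cite{GM,M2}. In particular, the next indiscernible function, its eventual independence from the covering model, and the use of exact upper bounds of sequences of length $\k^+$ all come from their work. Our contribution is to carry out the plan without countable closure. For this we start from the covering theorem of Mitchell and Schimmerling \cite{MS}. A related covering argument, under a stronger smallness assumption, was used by Adolf and Ben-Neria \cite{AB} to build tree-like scales.

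Part (B) uses a variant of the forcing from \cite{BM,B2} and an isomorphism-of-names argument in the style of \cite{Miller,Blass,B2}. Such arguments normally move a name onto unused coordinates, and there may be none when there are more names than coordinates. Lemma~\ref{lem:sunflower} supplies a replacement.

Section~\ref{sec:prelim} states the results we quote. Sections~\ref{sec:indisc} and \ref{sec:A} prove (A). Section~\ref{sec:B}, which can be read independently, proves (B). Section~\ref{sec:other} gives some consequences and a question that remains open.

\section{Preliminaries: pcf theory and the core model}\label{sec:prelim}

Let $\cf[\lambda]^\w$ be the least size of a family of countable subsets of $\lambda$ that covers every countable subset of $\lambda$. As in \cite{B3}, \ssh\ is the statement that $\cf[\lambda]^\w\le\lambda^+$ for every infinite cardinal $\lambda$. It is equivalent to the statement that $\mathrm{pp}(\lambda)=\lambda^+$ for all singular $\lambda$, and here it suffices to consider $\lambda$ of countable cofinality \cite{Shelah,Matet}. In particular:
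\begin{itemize}
\item[(S)] If $\cf\prod A\le(\sup A)^+$ for every countable set $A$ of uncountable regular cardinals, then \ssh\ holds.
\end{itemize}

If $A$ is a set of ordinals with no maximum, ``for large $d\in A$'' means for all $d$ in some nonempty final segment of $A$. We write $f<^*g$ if $f(d)<g(d)$ for large $d$.

Suppose \ssh\ fails, and let $\k$ be least with $\cf[\k]^\w>\k^+$. Call $A$ \emph{directed} if it is a countable unbounded subset of $\k$ consisting of uncountable regular cardinals, and any $\k^+$ members of $\prod A$ have a $<^*$-upper bound in $\prod A$. Unbounded subsets and finite unions of directed sets are directed.

\begin{lemma}\label{lem:pcf}
For this $\k$ we have $\cf(\k)=\w$, and $\cf[\mu]^\w=\mu$ for every regular uncountable $\mu<\k$. Moreover:
\begin{enumerate}
\item Every countable set $A\sub\k$ of uncountable regular cardinals has a subset $A^-$ such that $\cf\prod A^-\le\k^+$ and $A\setminus A^-$ is bounded or directed.
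\item There is a directed set.
\item If $B$ is directed and $F:\prod B\to\prod B$, then there is a $<^*$-increasing sequence $\seq{g_\xi}{\xi<\k^+}$ in $\prod B$, with $F(g_\xi)<^*g_{\xi+1}$ for all $\xi$, that has an exact upper bound $f\in\prod B$ such that $\cf(f(d))\to\k$ as $d\to\k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda\le\k$ is a cardinal of uncountable cofinality, then $\cf[\lambda]^\w\le\sum_{\xi<\lambda}|\xi|^+=\lambda$. This gives the first sentence.

(1) We always have $\cf\prod A\le\cf[\sup A]^\w$, so the pcf ideal $J_{<\k^+}[A]$ consists of the subsets of $A$ bounded in $\k$. Let $A^-$ generate $J_{<\k^{++}}[A]$ over it, and recall that $\prod A/J_{<\k^{++}}[A]$ is $\k^{++}$-directed \cite{AM}.

(2) If not, then by (1) the inequality in (S) holds whenever $\sup A\le\k$. Force \gch\ at all cardinals $\ge\k^+$ without adding $\k^+$-sequences. The hypothesis of (S) holds in the extension, so $\cf[\k]^\w\le\k^+$ there. A witnessing family lies in the ground model, a contradiction.

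(3) Build the sequence by recursion. At a limit $\delta$, let $g_\delta$ also dominate the pointwise supremum of the $g_\xi$ along a club in $\delta$ of order type $\cf(\delta)$. By Shelah's theorem on exact upper bounds \cite[Section 2]{AM}, such a sequence has an exact upper bound whose cofinalities tend to $\k$. The sequence is bounded in $\prod B$, so we may take $f\in\prod B$.
\end{proof}

Now assume $(\star)$ and let $K$ be the core model. We use Mitchell--Steel indexing and basic fine structure; a mouse is an iterable premouse. Under $(\star)$, every extender of a mouse is a normal measure, and iterations are linear with increasing critical points. The index of a measure on $\gamma$ is $\gamma^{++}$ as computed below that index. In $K$, the indices of the total measures on $\gamma$ are bounded below $\gamma^{++}$. We need the following facts.

\begin{itemize}
\item[(K1)] If $\lambda\ge\w_2$ is a cardinal of $K$, then $\cf(\lambda^{+K})\ge|\lambda|$ \cite{MS,JS}.
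\item[(K2)] Let $\eta>\w_2$ be a limit cardinal of $K$. A sound mouse that agrees with $K$ below $\eta$ and has projectum $\eta$ belongs to $K$.
\item[(K3)] Every elementary embedding of $K$ into a transitive class is an iteration map. Hence a normal $K$-ultrafilter with well-founded ultrapower is on the sequence of $K$.
\item[(K4)] Let $\mu\ge\aleph_2$ be regular, and let $\Omega<\theta$ be sufficiently large regular cardinals. Let $\seq{Y_\iota}{\iota<\mu^+}$ be a continuous chain of elementary submodels of $H_\theta$ of size $\mu$, with $\mu\cup\{K|\Omega\}\sub Y_0$ and $\seq{Y_{\iota'}}{\iota'\le\iota}\in Y_{\iota+1}$. Then there is a club $C\sub\mu^+$ such that, for $\iota\in C$ of uncountable cofinality, the transitive collapse $\bar K$ of $Y_\iota\cap K|\Omega$ does not move in its comparison with $K$. Thus $\bar K$ is an initial segment of an iterate of $K$.
\end{itemize}

For (K2) and (K3), see \cite[Theorem 1.1]{GM} and \cite[Chapter 8]{Zeman}. Fact (K4) is the central step in the proof of weak covering without countable closure in \cite{MS}, which builds on \cite{MSS}. A treatment below a strong cardinal, which covers our situation, is given by Cox \cite{Cox}.

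\section{Indiscernibles without countable closure}\label{sec:indisc}

In this section and the next we assume $(\star)$. Aiming for a contradiction, we also assume that \ssh\ fails, and take $\k$ as in Lemma~\ref{lem:pcf}. Fix $\Omega<\theta$ as in (K4), with $\Omega>2^{2^\k}$. We take $\Omega$ so large that whenever an ultrapower of $K$ by a $K$-ultrafilter on some $\eta\le\k$ is ill-founded, functions in $K|\Omega$ witness this.

Let $\mu$ be regular, $\aleph_2\le\mu<\k$. A \emph{good model of size $\mu$} is a model $X=Y_\iota$ from a chain as in (K4), where $\iota$ has cofinality $\w_1$ and is a limit of members of $C$ of cofinality $\w_1$. Every subset of $H_\theta$ of size at most $\mu$ is contained in such a model. Since $\cf[\mu]^\w=\mu$, a good model has the following \emph{covering property}:
\begin{center}
every countable subset of $X$ is contained in a countable member of $X$.
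\end{center}
It follows that the ordinals of $X$ are closed under countable suprema, and that $X\cap\alpha$ has uncountable cofinality whenever $\alpha\in X$ does. Also, if $\seq{\alpha_d}{d\in A}\in X$ is a countable sequence of ordinals of uncountable cofinality, then any choice of $x_d\in X\cap\alpha_d$ is pointwise dominated by a member of $X\cap\prod_d\alpha_d$. We use these remarks without comment.

Fix a good model $X$ of size $\mu$. Let $\pi:\bar X\to X$ invert the transitive collapse, and write $\bar a=\pi^{-1}(a)$. Let $M_\nu$, $E_\nu$ and $i_{\nu\nu'}$ be the models, measures and maps of the iteration of $K$ given by (K4). The index of $E_\nu$ is a cardinal of $\bar K$, and $M_\nu$ agrees with $\bar K$ below it.

Call $\eta\in X$ \emph{suitable} if $\mu^+<\eta\le\k$, $\cf(\eta)=\w$, and $\eta$ is a limit cardinal of $K$. Fix a suitable $\eta$. Let $\nu^*$ be least such that $M_{\nu^*}$ agrees with $\bar K$ below $\bar\eta$. By the way measures are indexed, any later measure has critical point at least $\bar\eta$, and the agreement extends to $\bar\eta^{++\bar K}$.

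Let $M$ be the shortest initial segment of $M_{\nu^*}$, of height at least $\bar\eta$, that projects below $\bar\eta$. This clearly exists if the iteration drops before $\nu^*$. Suppose it does not, and let $\tau=X\cap\mu^+$. By $(\star)$ and elementarity, a total measure of $K$ with critical point below $\tau$ and index below $\mu^+$ has index below $\tau$. So all critical points are at least $\tau$, and $M_{\nu^*}$ has the same subsets of $\tau$ as $K$. By (K1), $\tau^{+K}$ has cofinality at least $\mu$, while $\tau^{+\bar K}$ has cofinality $\w_1$. So $M_{\nu^*}$ has a subset of $\tau$ that is not in $\bar K$, and again $M$ exists. This construction used only that $\iota\in C$ has cofinality $\w_1$.

The mouse $M$ agrees with $\bar K$ below $\bar\eta^{++\bar K}$, is sound above $\bar\eta$, and has $\bar\eta$ as a cardinal. Fix $k$ with $\rho_{k+1}(M)<\bar\eta\le\rho_k(M)$. For $x<\bar\eta$, let $\Hull(x)$ be the $\Sigma_{k+1}$ hull in $M$ of $x$ together with the standard parameter. Since there are only finitely many drops, there is $\bar\rho<\bar\eta$ such that one of the following holds.
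\begin{itemize}
\item[$\circ$] The critical points below $\bar\eta$ are bounded, and $\Hull(\bar\rho)=M$.
\item[$\circ$] They are unbounded, $M=M_{\nu^*}$, and for $\bar\rho\le x<\bar\eta$ we have $\Hull(x)=\ran(i_{\nu\nu^*})$, where $\nu$ is least with $\crit(E_\nu)\ge x$.
\end{itemize}
We are free to increase $\bar\rho$, and we take $\rho=\pi(\bar\rho)>\mu^+$.

Let $h$ be the $\Sigma_1$ Skolem function of the $k$-th reduct of $M$, with the standard parameter, viewed as a partial function on $\bar\eta^{<\w}$. It is the increasing union of its approximations $h_\zeta\in M$, for $\zeta<\rho_k(M)$. For any function $H$ on finite sequences, $H[x]$ denotes the image of $x^{<\w}$. Thus $\Hull(x)$ and $h[x]$ contain the same ordinals below $\rho_k(M)$.

\begin{lemma}\label{lem:subsets}
$\rho_k(M)$ has uncountable cofinality, and $\pw(\bar\eta)\cap M=\pw(\bar\eta)\cap\bar K$.
\end{lemma}

\begin{proof}
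Let $x\in[\bar\rho,\bar\eta)$ be a cardinal of $\bar K$, and let $y=x^{+\bar K}$. There is no critical point in $(x,y]$, so $y\sub h[x+1]$. Each $h_\zeta[x+1]\cap y$ is bounded in $y$, because $y$ is regular in $M$. Hence $\cf(\rho_k(M))=\cf(y)$, which is uncountable by (K1) and the covering property. In particular $\rho_k(M)>\bar\eta$, so $\rho_k(M)\ge\bar\eta^{+M}$.

Now let $B\in\pw(\bar\eta)\cap M$. Choose a proper initial segment $Q$ of $M$ with $B,\bar\eta\in Q$ and $\rho_\w(Q)=\bar\eta$. Every element of $Q$ is definable in $Q$ from ordinals below $\bar\eta$. Let $T\in M$ be the first-order theory of $Q$ with these parameters. For $x<\bar\eta$, its restriction $T\rest x$ to parameters below $x$ lies in $\bar K$.

Fix $\eta_n\in X$ ($n<\w$) cofinal in $\eta$. Choose an earlier model $Y=Y_{\iota'}$ of the chain, with $\iota'\in C$ of cofinality $\w_1$, that contains $\eta$, every $\eta_n$, and every $\pi(T\rest\bar\eta_n)$. Let $\pi'$ invert the collapse of $Y$, and let $K'$ and $\eta'$ be the collapses of $K|\Omega$ and $\eta$. Put $Z=\pi^{-1}[Y\cap\eta]$. An ordinal below $\bar\eta$ that is definable in $Q$ from members of $Z$ can be read off from some $T\rest\bar\eta_n$, so it lies in $Z$. Therefore the definable closure of $Z$ in $Q$ collapses to a sound mouse $Q'$ that has projectum $\eta'$ and agrees with $K'$ below $\eta'$. The theory $T'$ of $Q'$ satisfies
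\[
\tilde T:=\textstyle\bigcup_{n<\w}\pi(T\rest\bar\eta_n)=\bigcup_{x<\eta'}\pi'(T'\rest x).
\]

Our construction of $M$, applied to $Y$, gives a mouse $M'$ that agrees with $K'$ below $\eta'$, has $\eta'$ as a cardinal, is sound above $\eta'$, and projects below $\eta'$. Since $Y\in X$, there is such an $M'$ in $X$. No measure overlaps the limit cardinal $\eta'$, so by comparison one of $Q'$, $M'$ is an initial segment of the other. As $\eta'$ is a cardinal of $Q'$, the mouse $M'$ is not a proper initial segment of $Q'$. So $Q'$ is an initial segment of $M'$. Since $|M'|\le\mu$, it follows that $Q'\in X$.

Hence $\tilde T\in X$, and $T=\pi^{-1}(\tilde T)\in\bar X$. So $Q\in\bar X$, and $Q$ is iterable there. By (K2), $\pi(Q)\in K$, and so $B\in\bar K$.
\end{proof}

Let $\KK$ be the least elementary initial segment of $K|\eta^{++K}$ whose height has cofinality $\eta^{+K}$ in $K$. It has size $|\eta^{+K}|$. By $(\star)$, it contains all total measures of $K$ on cardinals $\le\eta$, and a bound on their indices. It also contains every function in $K$ from a subset of $\eta^{<\w}$ into $\KK$. Let $\HH$ be the set of these functions.

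Fix a bijection $\sigma:\bar\eta^{+\bar K}\to\bar\KK$ in $\bar K$. Then $\sigma\in M$, and we may assume $\bar\eta,\bar\KK,\sigma\in\Hull(\bar\rho)$. Using $\sigma$ and Lemma~\ref{lem:subsets}, we see that every function in $M$ from a subset of $\bar\eta^{<\w}$ into $\bar\KK$ lies in $\bar\HH$.

\begin{lemma}\label{lem:catch}
Suppose $\bar\rho\le x_n<\bar\eta$ and $y_n\in\Hull(x_n)\cap\bar\KK$ for $n<\w$. Then there is $H\in\bar\HH$ such that $y_n\in H[x_n]$ for all $n$, and $H[x]\sub\Hull(x)$ for all $x\in[\bar\rho,\bar\eta)$.
\end{lemma}

\begin{proof}
We have $\sigma^{-1}(y_n)\in h[x_n]$. By Lemma~\ref{lem:subsets}, a single $\zeta$ gives $\sigma^{-1}(y_n)\in h_\zeta[x_n]$ for all $n$. Let $H=\sigma\circ h_\zeta$.
\end{proof}

The ordinals $e\in[\bar\rho,\bar\eta)$ with $e\notin\Hull(e)$ are exactly the critical points in this interval. For $e=\crit(E_\nu)$, let $V_e$ be the image of $E_\nu$ in $M$, which may be the top measure of $M$. It is a total measure on the ordinal $\min(\Hull(e)\setminus e)\le\bar\eta$. A subset of that ordinal lying in $\Hull(e)$ belongs to $V_e$ if and only if it contains $e$.

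\begin{lemma}\label{lem:measures}
There is a bound below $\bar\eta$ above which every $V_e$ belongs to $\bar\KK$.
\end{lemma}

\begin{proof}
It suffices to show that $V_e$ has index below $\bar\eta^{++\bar K}$. This is clear unless $V_e$ is a measure on $\bar\eta$. Suppose it fails for unboundedly many $e$. Let $U$ be the first total measure of $M$ on $\bar\eta$ whose index is at least $\bar\eta^{++\bar K}$.

For each large such $e=\crit(E_\nu)$, there is an ultrafilter $W_e\in\bar X$ on $\pw(\bar\eta)\cap\bar K$ that agrees with $U$ on $\Hull(e)$. If $V_e=U$, take the principal ultrafilter at $e$. Otherwise $U=i_{\nu\nu^*}(U')$ for a measure $U'$ on $e$ that precedes $E_\nu$. Then $U'\in\bar K$, and we take $W_e=\set{B}{B\cap e\in U'}$.

Let $w\in\bar X$ be countable in $\bar X$ and contain $(e,W_e)$ for unboundedly many $e$. Let $w^*$ be the set of $(e,W)\in w$ such that $e\in[\bar\rho,\bar\eta)$ and $W$ agrees with $U$ on $\Hull(e)$. By Lemma~\ref{lem:catch}, there is $H\in\bar\HH$ such that $w^*$ is unchanged when $\Hull(e)$ is replaced by $H[e]$. By weak amenability and Lemma~\ref{lem:subsets}, $U\cap\ran(H)\in\bar K$. So $w^*\in\bar X$. Every subset of $\bar\eta$ in $\bar K$ lies in $\Hull(e)$ for large $e$. Therefore
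\[
U=\set{B}{B\in W\text{ for all }(e,W)\in w^*\text{ with $e$ large}}\in\bar X.
\]

Copy the part of the iteration after $\nu^*$ along the ultrapower map $j_U:M\to\Ult_k(M,U)$. The remaining critical points are at least $\bar\eta$, so the last copy map $j$ agrees with $j_U$ on $\pw(\bar\eta)$. Thus $[f]_U\mapsto j(f)(\bar\eta)$ embeds $\Ult(\bar K,U)$ into a well-founded model. By the choice of $\Omega$ and (K3), $\pi(U)$ is on the sequence of $K$. So $U$ is on the sequence of $\bar K$, at an index below $\bar\eta^{++\bar K}$. But then $U$ occurs twice on the sequence of $M$, which is impossible.
\end{proof}

Increase $\bar\rho$ beyond this bound, and transfer everything to $X$. For $x\in X\cap[\rho,\eta)$, put $N_x=\pi[\Hull(\bar x)\cap\bar\KK]$. Let $I$ be the set of $e\in X\cap[\rho,\eta)$ with $e\notin N_e$; these are the \emph{indiscernibles}. For $e\in I$, put $U_e=\pi(V_{\bar e})$. We have shown:
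\begin{itemize}
\item[(N1)] $N_x\prec\KK$ and $X\cap x\sub N_x\sub X$. The $N_x$ increase continuously along $X\cap[\rho,\eta)$, and their union is $X\cap\KK$.
\item[(N2)] If $y_n\in N_{x_n}$ for $n<\w$, then there is $H\in X\cap\HH$ such that $y_n\in H[x_n]$ for all $n$, and $H[x]\cap X\sub N_x$ for all $x$.
\item[(N3)] For $e\in I$, $U_e\in N_e$ is a total measure of $K$ on $\gamma_e=\min(N_e\setminus e)$. If $B\in N_e$ and $B\sub\gamma_e$, then $B\in U_e$ if and only if $e\in B$.
\end{itemize}
Let $\beta_e$ be the index of $U_e$. A superscript $c$ will indicate that an object is defined from $c$ in place of $\eta$.

\begin{lemma}\label{lem:local}
Let $c\in I$ be the supremum of an increasing $\w$-sequence from $I$. Then $c$ is suitable, and for large $e<c$ we have $e\in I$ if and only if $e\in I^c$. For large $e\in I\cap c$, we have $\gamma_e=\gamma_c$ if and only if $\gamma^c_e=c$. For the large $e$ where these equalities hold:
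\begin{enumerate}
\item $\beta_e<\beta_c$.
\item Given an ordinal-valued function $b\in N_c$ whose domain is an ordinal below $c$, there is $\psi\in X$, independent of $e$, such that for $\xi\in X\cap\dom(b)$,
\[
\beta_e\ge b(\xi)\iff\beta^c_e\ge\psi(\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar c=\crit(E_\nu)$ and $i=i_{\nu\nu^*}$. Then $c$ is suitable and $M^c=M_\nu$. The map $i$ sends $\bar c$ to $\bar\gamma_c$, sends $\bar U^c_e$ to $\bar U_e$, and sends $E_\nu$ to $\bar U_c$. By Lemma~\ref{lem:measures} at $c$, the index of $\bar U^c_e$ is less than the height $\delta$ of $\bar\KK^c$. Since $\delta<\bar c^{++\bar K}$, it is less than the index of $E_\nu$. This gives everything but (2). For (2), write $\bar b=i(b')$ and let $\bar\psi(\xi)=\min(b'(\xi),\delta)$. By Lemma~\ref{lem:subsets} at $c$ and the remark before Lemma~\ref{lem:catch}, $\bar\psi\in\bar K$. Let $\psi=\pi(\bar\psi)$.
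\end{proof}

We now describe the indiscernibles without reference to $X$. A \emph{pair} is some $(e,U)$ in which $U$ is a total measure of $K$ on some $\gamma$ with $e<\gamma\le\eta$. A set $p$ of pairs is \emph{generic} if:
\begin{itemize}
\item[$\circ$] for some $H\in\HH$, we have $U\in H[e]$ for all $(e,U)\in p$ with $e$ large;
\item[$\circ$] for every $H\in\HH$, we have $e\in\bigcap(U\cap H[e])$ for all $(e,U)\in p$ with $e$ large.
\end{itemize}
Here ``large'' means above some bound below $\eta$, which may depend on $H$. The union of two generic sets is generic. Let $P^X=\set{(e,U_e)}{e\in I}$.

\begin{lemma}\label{lem:generic}
Let $w\in X$ be a countable set of pairs. Then $w\cap P^X$ belongs to $X$ and is generic. If $w$ is generic, then every $(e,U)\in w$ with $e$ large belongs to $P^X$.
\end{lemma}

\begin{proof}
For a pair $(e,U)\in X$ with $e\ge\rho$, we claim that $(e,U)\in P^X$ if and only if $U\in N_e$ and $e\in\bigcap(U\cap N_e)$. One direction is (N3). For the other, let $U$ be a measure on $\gamma$. It contains all final segments of $\gamma$, so $N_e$ is disjoint from $[e,\gamma)$. Thus $e\in I$ and $\gamma=\gamma_e$. The measures $U$ and $U_e$ belong to $N_e$ and agree on it, so they are equal.

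By (N2), there is $H\in X\cap\HH$ such that, for members of $w$, the same criterion holds with $H[e]$ in place of $N_e$. So $w\cap P^X\in X$, and this set satisfies the first clause of genericity. Any $H'\in X\cap\HH$ lies in $N_e$ for large $e$, and then $H'[e]\cap X\sub N_e$. So the second clause holds for $H'\in X$, and hence for all $H'$ by elementarity. Finally, if $w$ is generic, then the first clause has a witness in $X$, so $U\in N_e$ for $(e,U)\in w$ with $e$ large. Now apply the second clause to $H$.
\end{proof}

A \emph{triple} is some $t=(x,\gamma,\beta)$ with $x<\eta$, $\gamma\le\eta$ and $\beta<\Omega$. For a set $p$ of pairs, let $s_p(t)$ be the least $e>x$ such that $(e,U)\in p$ for some measure $U$ on $\gamma$ of index at least $\beta$. If there is no such $e$, let $s_p(t)=\eta$. The \emph{next indiscernible function} $s^X$ is the restriction of $s_{P^X}$ to the triples in $X$.

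Call a function $s$ on a set of triples \emph{correct} (at $\eta$) if for every countable $w\sub\dom(s)$ there is a countable generic $p$ with the following property. For every countable generic $q\supseteq p$, the functions $s$ and $s_q$ agree on all $(x,\gamma,\beta)\in w$ with $x$ large. This definition does not mention $X$.

\begin{lemma}\label{lem:correct}\
\begin{enumerate}
\item $s^X$ is correct, and $s^X\rest w\in X$ for every countable set $w\in X$ of triples.
\item Two correct functions agree on all $(x,\gamma,\beta)$ in their common domain with $x$ large.
\item If $\mu'\ge\aleph_2$ is regular and $(\mu')^+<\eta$, then every set of at most $\mu'$ triples is the domain of a correct function.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the covering property it suffices to consider $w\in X$. Choose a countable set $w'\in X$ of pairs that contains $(e,U_e)$ for every value $e<\eta$ of $s^X\rest w$. Put $p=w'\cap P^X$. By Lemma~\ref{lem:generic}, $p\in X$ is generic, and $s^X\rest w=s_p\rest w\in X$. If $q\supseteq p$ is a countable generic set in $X$, then its pairs with large $e$ lie in $P^X$. So $s_q$ and $s_p$ agree on the members of $w$ with large $x$. By elementarity this holds for all $q$.

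(2) Otherwise, since $\cf(\eta)=\w$, a countable set $w$ contains counterexamples with arbitrarily large $x$. Let $q$ be the union of the two generic sets given for $w$. Both functions agree with $s_q$ for large $x$, a contradiction.

(3) Apply (1) to a good model of size $\mu'$ containing $\eta$ and the given triples.
\end{proof}

\section{A proof of part (A)}\label{sec:A}

Fix a directed set $A_0$ and a good model $X$ of size $\aleph_2$ with $\k,A_0\in X$. We use the notation of Section~\ref{sec:indisc} with $\eta=\k$. Note that $|\HH|\le\k^+$.

Call a regular cardinal $d\in X\cap(\rho,\k)$ \emph{wild} if $N_x\cap d$ is bounded in $X\cap d$ for every $x\in X\cap[\rho,d)$. In that case
\[
C_d=\set{e\in X\cap[\rho,d)}{N_e\cap d\sub e}=\set{e\in I\cap d}{\gamma_e\ge d}
\]
is closed and unbounded in the well-order $X\cap d$. For $e\in C_d$ we have $\gamma_e=\min(N_e\setminus d)$, which is nonincreasing in $e$. Let $\gamma^*_d$ be its eventual value. Let $\beta^*_d$ be the least ordinal in $X$ such that $\beta_e<\beta^*_d$ for large $e\in C_d$. Put $\lambda_d=\cf(\beta^*_d)$.

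\begin{lemma}\label{lem:wild}
Let $d$ be wild. Then $\lambda_d>\w$, and for all large $x\in X\cap d$:
\begin{enumerate}
\item $\gamma_e=\gamma^*_d$ and $\beta_e<\beta^*_d$ for every $e\in C_d$ above $x$.
\item The map $\beta\mapsto s^X(x,\gamma^*_d,\beta)$ is nondecreasing, and sends $X\cap\beta^*_d$ onto an unbounded subset of $C_d$.
\item $N_x\cap\beta^*_d$ is cofinal in $X\cap\beta^*_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds by definition. The minimality of $\beta^*_d$ implies that for each $\beta\in X\cap\beta^*_d$, the set $C_d^\beta=\set{e\in C_d}{\beta_e\ge\beta}$ is unbounded in $C_d$. By Lemma~\ref{lem:local}(1):
\begin{itemize}
\item[$(*)$] If a large $c\in C_d$ is the supremum of an increasing $\w$-sequence from $C_d^\beta$, then $\beta_c>\beta$.
\end{itemize}

The map in (2) is nondecreasing, has values in $C_d$, and is pointwise nondecreasing in $x$. So if (2) fails, its range is bounded for every large $x$. Choose large $x_0<x_1<\cdots$ in $C_d$ such that $x_{n+1}$ bounds the range for $x_n$, and let $c=\sup_nx_n$. By $(*)$, $\beta_c>\beta$ for all $\beta\in X\cap\beta^*_d$. This contradicts (1). So (2) holds. As $X\cap d$ has uncountable cofinality, $\lambda_d>\w$.

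For (3), recall that $\beta_c\in N_c$ for $c\in C_d$. By pressing down in $X\cap d$, there are $x$ and a stationary set $S\sub C_d$ of points of countable cofinality such that $\beta_c\in N_x$ for all $c\in S$. For each $\beta\in X\cap\beta^*_d$, the set $S$ contains large limit points $c$ of $C^\beta_d$. For these, $\beta<\beta_c<\beta^*_d$ by $(*)$ and (1).
\end{proof}

\begin{lemma}\label{lem:directed}
Let $A\in X$ be directed. After a bounded part of $A$ is removed, the following hold.
\begin{enumerate}
\item Every $d\in A$ is wild, and $\seq{(\gamma^*_d,\beta^*_d)}{d\in A}\in X$. There is $G\in X\cap\prod A$, with $G(d)\to\k$, such that $x=G(d)$ satisfies the conclusions of Lemma~\ref{lem:wild}.
\item There is a map $\Phi:\prod_{d\in A}\beta^*_d\to\prod A$ in $X$, with $<^*$-cofinal range, such that for each $u\in X$ in its domain,
\[
\Phi(u)(d)=s^X(G(d),\gamma^*_d,u(d))\quad\text{for large }d.
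\]
\item $\beta^*_d\in N_d$ and $\cf^K(\beta^*_d)<d$ for $d\in A$. In particular $\lambda_d<d$.
\item $\lambda_d\to\k$ as $d\to\k$ in $A$, and $\set{\lambda_d}{d\in A}$ is directed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose unboundedly many $d\in A$ are not wild. Choose $G\in X\cap\prod A$ such that $N_{G(d)}\cap d$ is cofinal in $X\cap d$ for all of them. The functions $d\mapsto\sup(H[G(d)]\cap d)$, for $H\in\HH$, have a $<^*$-upper bound $g\in X\cap\prod A$. For each of these $d$, pick $y_d\in N_{G(d)}\cap(g(d),d)$. By (N2), a single $H$ has $y_d\in H[G(d)]$ for all of them, contrary to the choice of $g$.

So we may assume that every $d\in A$ is wild, and choose $G$ as in the statement. Let $w\in X$ be a countable set of ordinals containing $0$ and all the $\gamma^*_d$ and $\beta^*_d$. Then $\gamma^*_d$ is the unique $\gamma\in w\cap[d,\k]$ with $s^X(G(d),\gamma,0)<d$. Likewise $\beta^*_d$ is the least $\beta\in w$ with $s^X(G(d),\gamma^*_d,\beta)\ge d$. By Lemma~\ref{lem:correct}(1), these sequences lie in $X$.

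(2) For each $u$, choose a correct function on the triples $(G(d),\gamma^*_d,u(d))$, $d\in A$. Let $\Phi(u)(d)$ be its value at that triple if this is below $d$, and $0$ otherwise. We may take $\Phi\in X$. The displayed equation follows from Lemmas~\ref{lem:correct}(2) and \ref{lem:wild}(2). By Lemma~\ref{lem:wild}(2) and elementarity, the range of $\Phi$ is cofinal, and for all $u$ and $v$,
\begin{equation}\label{eq:mono}
\text{for large }d,\quad u(d)\le v(d)\ \text{ implies }\ \Phi(u)(d)\le\Phi(v)(d).
\end{equation}

It follows that any $\k^+$ members $u_\xi$ of $\prod_d\beta^*_d$ have a $<^*$-upper bound. Indeed, choose $u$ with $\Phi(u_\xi)<^*\Phi(u)$ for all $\xi$. Then $u_\xi<^*u$ by \eqref{eq:mono}.

(3) Let $\beta'_d=\min(N_d\setminus\beta^*_d)$. If $\cf^K(\beta'_d)<d$, then $N_d\cap\beta'_d$ is cofinal in $X\cap\beta'_d$, so $\beta'_d=\beta^*_d$ and (3) holds for $d$. Suppose, then, that $A'=\set{d\in A}{\cf^K(\beta'_d)\ge d}$ is unbounded.

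For $H\in\HH$, let $u_H(d)=\sup(H[G(d)]\cap\beta^*_d)$ if this is less than $\beta^*_d$, and $u_H(d)=0$ otherwise. Let $u\in X\cap\prod_d\beta^*_d$ be a $<^*$-upper bound for all the $u_H$. For $d\in A'$, use Lemma~\ref{lem:wild}(3) to pick $y_d\in N_{G(d)}\cap(u(d),\beta^*_d)$. By (N2), some $H\in X\cap\HH$ has $y_d\in H[G(d)]$ for all $d\in A'$. For large $d\in A'$ we have $H\in N_d$. Then $\sup(H[G(d)]\cap\beta'_d)$ lies in $N_d\cap\beta'_d$, and so is below $\beta^*_d$. Hence $u_H(d)\ge y_d>u(d)$, a contradiction.

(4) Any $\k^+$ members of $\prod_{d\in A}\lambda_d$ have a $<^*$-upper bound. If $\lambda_d\le\lambda<\k$ for unboundedly many $d$, then the product over these $d$ has cofinality at most $\cf[\lambda]^\w<\k$, which is impossible. So $\lambda_d\to\k$. Finally, a family of $\k^+$ members of $\prod\set{\lambda_d}{d\in A}$ induces a family in $\prod_d\lambda_d$. If $u$ bounds the latter, then $\lambda\mapsto\sup\set{u(d)}{\lambda_d=\lambda}$ bounds the former.
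\end{proof}

Let $A$ and $G$ be as in Lemma~\ref{lem:directed}, with a further bounded part removed so that $\lambda_d>\aleph_2$ for all $d\in A$. Let $b_d:\cf^K(\beta^*_d)\to\beta^*_d$ be the $K$-least increasing cofinal map; by Lemma~\ref{lem:directed}(3), $b_d\in N_d$. Choose in $X$ a sequence of increasing cofinal maps $a_d:\lambda_d\to\cf^K(\beta^*_d)$. Define
\[
\varphi_d(\zeta)=s^X\big(G(d),\gamma^*_d,b_d(a_d(\zeta))\big)\qquad(\zeta\in X\cap\lambda_d).
\]
This map is nondecreasing, and its range is an unbounded subset of $C_d$.

Say that $\zeta\in X\cap\lambda_d$ \emph{matches} $x\in X\cap d$ if $\cf(x)>\w$ and $\varphi_d[X\cap\zeta]$ is a cofinal subset of $X\cap x$. The map $\varphi_d$ is defined only on $X$, so a match does not by itself compare the true cofinalities of $\zeta$ and $x$. The next lemma compares them by applying Section~\ref{sec:indisc} below $d$.

\begin{lemma}\label{lem:match}
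Fix $d\in A$. For all large $x\in X\cap d$, if $\zeta$ matches $x$ then $\cf(\zeta)=\cf(x)$.
\end{lemma}

\begin{proof}
Suppose not. Fix $x^*\in X\cap d$ above $G(d)$ and $\dom(b_d)$, with $b_d\in N_{x^*}$. There are uncountably many counterexamples $x>x^*$; choose a witness $\zeta$ for each. In any uncountable family of ordinals, some member is greater than or equal to infinitely many members. So there are counterexamples $x_0<x_1<\cdots$, with witnesses $\zeta_0<\zeta_1<\cdots$, and a regular $\mu'\in X$ such that $\aleph_2\le\mu'<\lambda_d$ and $\cf(\zeta_n)\le\mu'$ for all $n$.

Let $c=\sup_nx_n$. Then $c\in C_d$, $c$ is a limit of $C_d$, and $(\mu')^+<c$. Apply Lemma~\ref{lem:local} to $c$ and $b_d$ to obtain $\psi\in X$. If $n\ge1$ and $\zeta\in X\cap[\zeta_n,\zeta_{n+1})$, then $x_{n-1}<\varphi_d(\zeta)<x_{n+1}$. So for large $n$ and all such $\zeta$,
\[
\varphi_d(\zeta)=(s^X)^c\big(x_{n-1},c,\psi(a_d(\zeta))\big).
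\]

Let $w\in X$ be countable and contain all the $x_n$ and $\zeta_n$. Choose $Z\in X$, a subset of $\lambda_d$ of size at most $\mu'$, that is cofinal in every limit ordinal $\zeta\in w\cap\lambda_d$ with $\cf(\zeta)\le\mu'$. By Lemma~\ref{lem:correct}(3) and elementarity, $X$ contains a function $s$, correct at $c$, with domain
\[
\set{(x,c,\psi(a_d(\zeta)))}{x\in w\cap c,\ \zeta\in Z}.
\]
The function $\zeta\mapsto s(x_{n-1},c,\psi(a_d(\zeta)))$ on $Z\cap[\zeta_n,\zeta_{n+1})$ belongs to $X$. By Lemma~\ref{lem:correct}(2), for large $n$ it agrees with $\varphi_d$ on arguments in $X$. By elementarity, it is a nondecreasing map from a cofinal subset of $\zeta_{n+1}$ onto a cofinal subset of $x_{n+1}$. So $\cf(\zeta_{n+1})=\cf(x_{n+1})$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ssh}
$(\star)$ implies \ssh.
\end{theorem}

\begin{proof}
We derive a contradiction from our standing assumptions. Let $A_1$ be the closure of $A_0$ under the map $d\mapsto\lambda_d$, applied to those wild $d$ with $\lambda_d<d$. This countable set need not belong to $X$, but it is contained in a countable set $A_2\in X$ of uncountable regular cardinals below $\k$. Take $A_2^-\in X$ as in Lemma~\ref{lem:pcf}(1), and let $A=A_2\setminus A_2^-$.

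Every directed set meets $A_2^-$ in a bounded set. So $A$ contains all large members of $A_0$, and $A$ is directed. Remove a bounded part of $A$ as above. By Lemma~\ref{lem:directed}(3) and (4),
\begin{equation}\label{eq:descend}
\lambda_d\in A\cap A_1\ \text{ and }\ \lambda_d<d\qquad\text{for large }d\in A\cap A_1.
\end{equation}

The set $B=A\cup\set{\lambda_d}{d\in A}\in X$ is directed. For $g\in\prod B$, put
\[
\Psi(g)=\Phi\big(\seq{b_d(a_d(g(\lambda_d)))}{d\in A}\big)\in\textstyle\prod A.
\]
The map $\Psi$ belongs to $X$, is monotone modulo bounded sets, and has cofinal range. For $g\in X$, we have $\Psi(g)(d)=\varphi_d(g(\lambda_d))$ for large $d$.

Choose $g^*\in X\cap\prod A$ such that the conclusion of Lemma~\ref{lem:match} holds for $x>g^*(d)$. By Lemma~\ref{lem:pcf}(3), $X$ contains a $<^*$-increasing sequence $\seq{g_\xi}{\xi<\k^+}$ in $\prod B$ and an exact upper bound $f\in\prod B$ for it, such that $\cf(f(d))\to\k$ and, on $A$,
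\[
g^*<^*f,\qquad\Psi(g_\xi)<^*g_{\xi+1},\qquad g_\xi<^*\Psi(g_{\xi+1}).
\]

We claim that $f(\lambda_d)$ matches $f(d)$ for large $d\in A$. First suppose that for unboundedly many $d$ there is $\zeta_d\in X\cap f(\lambda_d)$ with $\varphi_d(\zeta_d)\ge f(d)$. By the covering property and exactness, there is $\xi\in X$ with $\zeta_d<g_\xi(\lambda_d)$ for all large such $d$. For large such $d$ we then have
\[
\varphi_d(\zeta_d)\le\Psi(g_\xi)(d)<g_{\xi+1}(d)<f(d),
\]
a contradiction. Next suppose that for unboundedly many $d$, the set $\varphi_d[X\cap f(\lambda_d)]$ is bounded by some $x_d\in X\cap f(d)$. In the same way there is $\xi\in X$ such that, for all large such $d$,
\[
x_d<g_\xi(d)<\Psi(g_{\xi+1})(d)=\varphi_d(g_{\xi+1}(\lambda_d)).
\]
This is impossible, since $g_{\xi+1}(\lambda_d)\in X\cap f(\lambda_d)$ for large $d$. The claim follows.

By Lemma~\ref{lem:match}, $\cf(f(d))=\cf(f(\lambda_d))$ for large $d\in A$. Fix $\rho'<\k$ above which both this and \eqref{eq:descend} hold. By induction on $d$, we get $\cf(f(d))\le\rho'$ for every $d\in A\cap A_1$. But $A\cap A_1$ is unbounded in $\k$, and $\cf(f(d))\to\k$.
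\end{proof}

Part (A) now follows by the method of \cite{B3}. Recall that a family of countable subsets of $\k$ is a \emph{cofinal Kurepa family} if it covers every countable subset of $\k$ and has only countably many traces on each countable set.

\begin{proof}[Proof of part \textup{(A)}]
Assume $(\star)$, and let $\k\in\bspec$ have countable cofinality. For every singular $\lambda$, the principle $\square_\lambda$ holds in $K$ \cite{SZ} and $\lambda^{+K}=\lambda^+$ by (K1). So $\square_\lambda$ holds. Also \ssh\ holds, by Theorem~\ref{thm:ssh}. Under these assumptions there is a cofinal Kurepa family on $\k$; see \cite[Theorem 7.6.26]{Todorcevic} and \cite[Theorem 2.2]{B3}. By \cite[Theorem 3.2]{B3}, if such a family exists and $\k\in\bspec$, then $\cf[\k]^\w\in\bspec$. Finally, $\cf[\k]^\w>\k$ because $\cf(\k)=\w$, so $\cf[\k]^\w=\k^+$.
\end{proof}

\section{A proof of part (B)}\label{sec:B}

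We no longer assume $(\star)$. In this section $\k$ is an uncountable cardinal of countable cofinality such that $\mu^{\aleph_0}<\k$ for all $\mu<\k$. The symbol $\cont$ refers to the ground model.

We identify partial injections from $\w$ to $\k$ with their graphs. A \emph{sunflower with root $p$} is a set of partial injections $q\supsetneq p$ whose \emph{petals} $\ran(q\setminus p)$ are pairwise disjoint.

\begin{lemma}\label{lem:sunflower}
Let $Y$ be a set of injections $\w\to\k$, and let $\A$ be a family of countable subsets of $\k$. Suppose that either
\begin{enumerate}
\item $|Y|>\cont$ and $|\A|<\k$, or
\item $|Y|>\k$ and $|\A|<\k^{\aleph_0}$.
\end{enumerate}
Then there is an injection $x:\w\to\k$ such that, for every $a\in\A$, uncountably many $y\in Y$ satisfy $y\cap(\w\times a)=x\cap(\w\times a)$.
\end{lemma}

\begin{proof}
Call $p$ a \emph{root} if it is the root of an uncountable sunflower contained in $Y$. All but countably many petals of that sunflower miss any given countable set. So it suffices to find $x$ such that for every $a\in\A$ there is a root $p$ with $x\cap(\w\times a)\sub p\sub x$.

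We use the following observation. Let $N$ be a countably closed elementary submodel of a large $H_\chi$, with $|N|=\mu\sub N$. Let $S\in N$ be a set of partial injections, and suppose $q\in S$ and $p=q\cap N\neq q$. Then $S$ contains a sunflower of size $>\mu$ with root $p$. Indeed, $p\in N$, so $N$ contains a maximal sunflower in $S$ with root $p$. If its size were at most $\mu$, its petals would be subsets of $N$, and $q$ could be added to it.

In case (1), take $\mu=\cont$, $S=Y$ and any $q\in Y\setminus N$. This gives a root $p$. Extend $p$ to an injection $x$ whose new values lie outside $\bigcup\A$.

For case (2), fix an increasing sequence $\seq{\mu_k}{k<\w}$ of infinite cardinals, cofinal in $\k$, with $\mu_k^{\aleph_0}=\mu_k$. Let $R_0$ be the set of pairs $(p,k)$ where $p$ is a root and $k<\w$. Given $R_\alpha$, let
\[
S_{\alpha,k}=\set{q}{k\sub\dom(q)\text{ and }(q,l)\in R_\alpha\text{ for some }l>k}.
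\]
Let $R_{\alpha+1}$ consist of those $(p,k)\in R_\alpha$ such that $S_{\alpha,k}$ contains a sunflower of size $>\mu_k$ with root $p$. Take intersections at limits, and let $R_\infty$ be the eventual value.

We claim that $R_\infty\neq\emptyset$. Choose models $N_0\sub N_1\sub\cdots$ as in the observation, with $|N_k|=\mu_k$, that contain $Y$ and all the sequences just defined. Their union includes $\k$ and has size $\k$. Pick $y\in Y$ outside this union, and let $p_k=y\cap N_k$. Then $y=\bigcup_kp_k$, each $p_k\neq y$, and $(p_k,k)\in R_0$ by the observation.

If $R_\infty$ is empty, there is for each $k$ a last $\alpha_k$ with $(p_k,k)\in R_{\alpha_k}$, and $\alpha_k\in N_k$. Choose $k$ with $\alpha_k$ least. For large $l$ we have $p_l\in S_{\alpha_k,k}$ and $p_l\cap N_k=p_k\neq p_l$. By the observation, $(p_k,k)\in R_{\alpha_k+1}$. This contradiction proves the claim.

Now we attach to each node $t$ of the tree $\bigcup_n\prod_{m<n}\mu_m$ a pair $(p_t,k_t)\in R_\infty$ with $k_t\ge|t|$. If $t'$ is an immediate successor of $t$, we require $p_{t'}\supsetneq p_t$ and $k_t\sub\dom(p_{t'})$, and we call $\ran(p_{t'}\setminus p_t)$ the petal of $t'$. We also require that the petals of all nodes be pairwise disjoint. This can be done one node at a time, level by level. When we treat a node of length $n+1$, at most $\mu_n$ ordinals have been used, and the sunflower available at its predecessor has more than $\mu_n$ petals.

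Each branch $z$ of the tree gives a total injection $x_z=\bigcup_np_{z\restriction n}$, and there are $\k^{\aleph_0}$ branches. A countable set $a$ meets the petals of only countably many nodes, and at most $\cont$ branches pass through infinitely many of those nodes. Since $|\A|\cdot\cont<\k^{\aleph_0}$, there is a branch $z$ such that every $a\in\A$ meets only finitely many petals along $z$. Then $x=x_z$ is as required.
\end{proof}

A set is $\mathrm{OD}(\R)$ if it is definable from a real and ordinals. All Borel sets are $\mathrm{OD}(\R)$.

\begin{theorem}\label{thm:forcing}
There is a ccc extension in which $2^{\aleph_0}=(\k^{\aleph_0})^V$ and:
\begin{enumerate}
\item $2^\w$ can be partitioned into $\k$ nonempty closed sets.
\item If $\lambda\neq\k$ is a cardinal with $\cont^V<\lambda<2^{\aleph_0}$, then $2^\w$ cannot be partitioned into $\lambda$ nonempty $\mathrm{OD}(\R)$ sets.
\end{enumerate}
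\end{theorem}

\begin{proof}
For $Z\sub2^\w$, let $\TT(Z)$ consist of a greatest element and all pairs $(n,F)$, where $n<\w$ and $F\sub2^\w\setminus Z$ is finite. Write $F\rest n=\set{r\rest n}{r\in F}$. Put $(n',F')\le(n,F)$ if $n'\ge n$, $F'\supseteq F$, and $F'\rest n=F\rest n$. This poset is $\sigma$-centered. A generic filter $G$ adds the closed set
\[
D=\set{r\in2^\w}{r\rest n\in F\rest n\text{ for all }(n,F)\in G}.
\]
If $(n,F)\in G$, then $F\sub D$. If $E\sub Z$ is closed in the ground model, then densely many $(n,F)$ have $F\rest n$ disjoint from the tree of $E$. So $D$ is disjoint from $E$ as reinterpreted in the extension.

Let $\PP_0=\mathrm{Fn}(\k\times\w,2)$ add Cohen reals $c_\xi$, for $\xi<\k$. Continue with a finite support iteration of length $\w_1$, in which stage $\alpha$ adds a closed set $D_\alpha$ by forcing with $\TT(Z_\alpha)$, where
\[
Z_\alpha=\set{c_\xi}{\xi<\k}\cup\textstyle\bigcup_{\beta<\alpha}D_\beta.
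\]
We code members of $\TT(Z_\alpha)$ by reals, and use only nice names for these reals in conditions. The resulting poset $\PP$ is ccc, has size $\k^{\aleph_0}$, and adds at least $\k$ reals. So it forces $2^{\aleph_0}=(\k^{\aleph_0})^V$.

The sets $\{c_\xi\}$ and $D_\alpha$ are pairwise disjoint. To see that they cover $2^\w$, take a condition $p$ and a nice name $\dot r$ for a real. Both belong to some stage $\PP_\alpha$. Extend $p$ in $\PP_\alpha$ to decide whether $\dot r\in Z_\alpha$. If the decision is negative, placing $(0,\{\dot r\})$ in coordinate $\alpha$ forces $\dot r\in D_\alpha$. This proves (1).

Every permutation $\sigma$ of $\k$ acts on $\PP_0$. By induction it acts on each $\PP_\alpha$, since it preserves the names for the set $\set{c_\xi}{\xi<\k}$ and for each earlier $D_\beta$, and hence for $Z_\alpha$. Define the \emph{support} of a condition or nice name to be the set of $\xi<\k$ that occur in it, hereditarily, as indices of Cohen reals. By induction on $\alpha$ and the ccc:
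\begin{itemize}
\item[$\circ$] supports are countable;
\item[$\circ$] the action of $\sigma$ on an object depends only on the restriction of $\sigma$ to its support;
\item[$\circ$] a countable set contains the supports of at most $\cont$ conditions and at most $\cont$ nice names for reals.
\end{itemize}
Suppose $\tau$ is a nice name for a real with support contained in $\w$, and $y:\w\to\k$ is injective. We may then write $\tau[y]$ for $\sigma(\tau)$, where $\sigma$ is any permutation extending $y$.

Let $\lambda$ be as in (2). Suppose $p$ forces that $\seq{\dot B_\xi}{\xi<\lambda}$ is a partition of $2^\w$ into $\mathrm{OD}(\R)$ sets, and that $\dot r_\xi\in\dot B_\xi$, where $\dot r_\xi$ is a nice name. We may take each $\dot B_\xi$ to be defined by one fixed formula from a name for a real and a name for an ordinal. By the ccc, these names have countable support. Let $a_\xi$ be a countably infinite set containing their supports and those of $p$ and $\dot r_\xi$. Choose a bijection $y_\xi:\w\to a_\xi$, and write $\dot r_\xi=\tau_\xi[y_\xi]$.

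There are at most $\cont$ possibilities for $\tau_\xi$. So a single $\tau$ equals $\tau_\xi$ for all $\xi$ in some set $S$, where $|S|>\cont$ if $\lambda<\k$, and $|S|>\k$ if $\lambda>\k$. The $y_\xi$ for $\xi\in S$ are distinct, because $p$ forces the $\dot r_\xi$ to be distinct. Apply Lemma~\ref{lem:sunflower} to $Y=\set{y_\xi}{\xi\in S}$ and $\A=\set{a_\xi}{\xi<\lambda}$, and let $x$ be the resulting injection.

Fix $\xi<\lambda$. Choose $\zeta\in S\setminus\{\xi\}$ with $y_\zeta\cap(\w\times a_\xi)=x\cap(\w\times a_\xi)$. There is a permutation $\sigma$ of $\k$ that fixes $a_\xi$ pointwise and satisfies $\sigma\circ y_\zeta=x$. Now $p\Vdash\tau[y_\zeta]\notin\dot B_\xi$, and $\sigma$ fixes $p$ and the parameters defining $\dot B_\xi$. So $p\Vdash\tau[x]\notin\dot B_\xi$. As $\xi$ was arbitrary, $p$ forces that the real $\tau[x]$ lies in no member of the partition, a contradiction.
\end{proof}

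\begin{proof}[Proof of part \textup{(B)}]
From a cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$, Gitik \cite{G1} obtained a model in which \gch\ holds below $\aleph_\w$ and $2^{\aleph_\w}=\aleph_{\w+2}$. In it, $\cont=\aleph_1$ and $\aleph_\w^{\aleph_0}=\aleph_{\w+2}$. Apply Theorem~\ref{thm:forcing} with $\k=\aleph_\w$. In the extension, $\bspec$ contains $\aleph_1$, $\aleph_\w$ and $2^{\aleph_0}=\aleph_{\w+2}$, and nothing else.
\end{proof}

\section{Other consequences}\label{sec:other}

Let $\cspec$ be the analogue of $\bspec$ for partitions into closed sets. It is the same for $\R$ and $2^\w$ \cite{B2}, and it is a final segment of $\bspec$ \cite[Lemma 5.4]{B3}. So part (A) holds for $\cspec$ too. Together with Theorems~\ref{thm:ssh} and \ref{thm:forcing} and Gitik's model, this gives:

\begin{corollary}
The following are equiconsistent over \zfc.
\begin{enumerate}
\item There is a measurable cardinal $\alpha$ with $o(\alpha)=\alpha^{++}$.
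\item \ssh\ fails.
\item Some $\k\in\bspec$ of countable cofinality has $\k^+\notin\bspec$.
\item Some $\k\in\cspec$ of countable cofinality has $\k^+\notin\cspec$.
\item $\R$ can be partitioned into $\aleph_\w$ closed sets, but not into $\aleph_{\w+1}$ sets that are $\mathrm{OD}(\R)$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:ssh} also improves a result of \cite{B1}. It is shown there that \ssh\ and a weak form of square at singular cardinals of countable cofinality imply the conclusion below, which was therefore known to hold if $0^\dagger$ does not exist.

\begin{corollary}
Assume $(\star)$. For every completely metrizable space, the least size of a cover by Polish subspaces equals the least size of a partition into Polish subspaces.
\end{corollary}

In the model for part (B), $\cf[\aleph_\w]^\w=\aleph_{\w+2}$, and this cardinal does belong to $\bspec$. So our results do not answer the following question of Brian \cite[Question 3.6]{B3}. By the proof of part (A), a counterexample would require the failure of $(\star)$.

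\begin{question}
Does \zfc\ prove that $\cf[\k]^\w\in\bspec$ whenever $\k\in\bspec$ has countable cofinality?
\end{question}

\end{document}
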